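\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{\textit{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of relaxation for the age and leaky memory-structured
neuronal population equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fonte and Schmutz proved that a population of spiking neurons, structured by
an age and a leaky memory and coupled through a delayed mean field, converges
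exponentially fast to a stationary state when the connectivity is weak. We
give a short, self-contained proof of their theorem. It also shows that the
connectivity threshold and the rate can be chosen independently of the size of
the initial datum.

We compare two solutions of the nonlinear equation directly, by means of a
lower bound that holds for every time-dependent input. Comparing a solution
with its own time shifts produces the stationary state, so the stationary
problem needs no separate study.
\end{abstract}

\tableofcontents

\section{Introduction}

The time elapsed model of Pakdaman, Perthame and Salort \cite{PPS} describes a
neuron by its age, the time since its last spike. Since the age is reset at
each spike, it cannot record a fatigue that builds up over many spikes. A
second variable, the leaky memory, serves this purpose. The resulting
population equation was derived as a mean-field limit by Schmutz \cite{Sch},
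and its exponential stability for weak connectivity was proved by Fonte and
Schmutz \cite{FS}; see also the survey \cite[Sec.~4.9.3]{CR}. In this note we
prove their stability theorem again, by a shorter route.

\subsection{The model}

The state of a neuron is $z=(a,m)\in E:=\R_+\times\R_+^*$. Given $\lambda>0$
and a connectivity strength $\varepsilon\in\R$, the density of neurons
$\rho_t$ and the postsynaptic potential $x_t$ solve
\begin{subequations}\label{eq:PDE}
\begin{align}
&\partial_t\rho_t+\partial_a\rho_t-\lambda\partial_m(m\rho_t)
   =-f(a,m,\varepsilon x_t)\rho_t,\qquad \rho_0=u_0,\\
&\gamma'(m)\rho_t(0,\gamma(m))=\int_0^\infty f(a,m,\varepsilon x_t)\rho_t(a,m)\,da,
   \qquad \rho_t(0,\cdot)=0\ \text{ on }\ ]0,\gamma(0)],\\
&x_t=\int_0^t\int_E h(t-s,z)f(z,\varepsilon x_s)\rho_s(z)\,dz\,ds .
\end{align}
\end{subequations}
A neuron thus follows the flow $\Phi_t$ of the field $b(a,m)=(1,-\lambda m)$
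and spikes at rate $f$, a spike sending it from $z$ to $J(z)$, where
\[
\Phi_t(a,m)=(a+t,e^{-\lambda t}m),\qquad J(a,m)=(0,\gamma(m)).
\]
The two examples of \cite{FS} are spike frequency adaptation, with
$\gamma(m)=m+\hat\Gamma$, and synaptic depression, with $m\in\,]0,1[$ and
$\gamma(m)=1-\upsilon+\upsilon m$.

\subsection{Assumptions and main result}

By a measure we mean a finite signed Borel measure on $E$, and densities are
identified with measures. We write $\langle\mu,\psi\rangle=\int\psi\,d\mu$ and
$\norm{\mu}=|\mu|(E)$, which is the $L^1$ norm for a density. For a weight $w$
we put $\norm{\mu}_w=\norm{w\mu}$. An \emph{input} is any $x\in\C(\R_+)$, and
we abbreviate $f_t=f(\cdot,\varepsilon x_t)$ and $h_t=h(t,\cdot)$. Solutions
are understood as in \cite{FS}.

\begin{definition}[Solutions]
A solution to \eqref{eq:PDE} is a pair
$(\rho,x)\in\C(\R_+,L^1_+(E))\times\C(\R_+)$ such that
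\begin{subequations}
\begin{align}
&\langle u_0,\varphi_0\rangle+\int_0^\infty\big\langle\rho_t,\,
 (\partial_t+b\cdot\nabla)\varphi_t+(\varphi_t\circ J-\varphi_t)f_t\big\rangle\,dt=0,
 &&\forall\varphi\in\C_c^\infty(\R_+\times E),\label{eq:weak}\\
&x_t=\int_0^t\langle f_s\rho_s,h_{t-s}\rangle\,ds, &&\forall t\ge0.\label{eq:x}
\end{align}
\end{subequations}
A \emph{stationary solution} consists of a probability density $\rho_\infty$
and a number $x_\infty$ which, as constant functions of time, satisfy
\eqref{eq:weak} with $u_0=\rho_\infty$, and for which
$x_\infty=\int_0^\infty\langle f_\infty\rho_\infty,h_s\rangle\,ds$.
\end{definition}

The following assumptions are in force throughout.

\begin{assumption}\label{as:f}
The function $f$ is Borel and there are $F,L,\sigma,\Delta>0$ such that
\[
\sigma\mathbf 1_{a\ge\Delta}\le f(a,m,y)\le F,\qquad
|f(z,y)-f(z,y')|\le L|y-y'|.
\]
\end{assumption}

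\begin{assumption}\label{as:gamma}
The map $\gamma$ is $\C^1$ on $\R_+$, with $\gamma_0:=\gamma(0)>0$ and
$0<\gamma'\le1$.
\end{assumption}

\begin{assumption}\label{as:h}
The function $h$ is continuous and $|h(t,z)|\le C_he^{-\h t}$ for some
$C_h,\h>0$.
\end{assumption}

\begin{theorem}[Exponential stability for weak connectivity]\label{thm:main}
Let $w=1+m$; if $\gamma$ is bounded, one may also take $w=1$. There are
$\varepsilon^*,c>0$ and $C\ge1$ such that, whenever
$|\varepsilon|<\varepsilon^*$:
\begin{enumerate}[label=(\roman*)]
\item Eq.~\eqref{eq:PDE} has exactly one stationary solution
$(\rho_\infty,x_\infty)$ with $\norm{\rho_\infty}_w<\infty$.
\item For every probability density $u_0$ with $\norm{u_0}_w<\infty$, the
solution to \eqref{eq:PDE} satisfies
\begin{equation}\label{eq:main}
\norm{\rho_t-\rho_\infty}_w+|x_t-x_\infty|
\le Ce^{-ct}\big(\norm{u_0-\rho_\infty}_w+1\big),\qquad\forall t\ge0.
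\end{equation}
\end{enumerate}
\end{theorem}

Our assumptions follow from those of \cite[Theorem~3]{FS} (we use the
numbering of the arXiv version), and the two weights give the two assertions
of that theorem. In the weighted assertion of \cite{FS}, the threshold and the
rate depend on a bound $W\ge\norm{u_0}_w$; here they do not. Two of the
hypotheses call for a comment.

First, the bound on $h$ is printed in \cite{FS} without the absolute value,
but it is used with it. The absolute value is necessary: for $f\equiv1$ and
$h=-(1+t)^{-2}$ one finds $x_t=-1+(1+t)^{-1}$.

Second, the unweighted assertion of \cite{FS} assumes $\gamma<G$. On the whole
half-line this contradicts their hypothesis $\gamma(m)>m$. It is meant for a
memory confined to an interval $]0,G[$ that $\gamma$ maps into itself, as in
synaptic depression. We cover both readings. Assumption~\ref{as:gamma} allows
a bounded $\gamma$ on the half-line, and this is the case $w=1$. For a
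confined memory, extend the densities by zero. All the measures in the proof
are then carried by $\{m<G\}$, only the values of the coefficients on that set
are used, and the weight $1+m$ is equivalent to $1$.

\subsection{Discussion of the methods}

For the one-dimensional model, relaxation has been obtained by entropy
\cite{PPS}, by spectral analysis \cite{MW,MQW}, by Doeblin's theorem
\cite{CY}, and by comparison principles for Volterra equations \cite{CCT}.
For a related two-dimensional model, with a voltage in place of the age, local
stability is studied in \cite{CLS}.

For \eqref{eq:PDE}, the only earlier proof that we know is that of \cite{FS}.
It freezes the input, bounds the density from below by following
characteristics backwards through two spikes, and obtains from Harris' theorem
an invariant measure for each constant input. It then shows that this measure
is Lipschitz in the input, and finds the stationary solution as a fixed point.
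Finally, it encodes the delay in an auxiliary transport equation, proves decay
for the enlarged semigroup, and perturbs that semigroup.

We keep from \cite{FS} the weight $1+m$ and the idea of using two spikes.
Three observations shorten or remove the other steps.
\begin{enumerate}[label=(\roman*)]
\item If the two spikes are followed forwards and placed at the end of a long
time interval, the initial memory hardly matters. The lower bound then reduces
to two endpoint values and one derivative of a function of one variable, and
$\gamma$ is never inverted.
\item This bound holds for every time-dependent input, so nothing has to be
frozen. Any two solutions can be compared through two scalar inequalities. The
error term involves only one of the two solutions, which we are free to
choose; this is why $W$ disappears.
\item The comparison applies to a solution and its time shifts. It therefore
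gives the existence and the uniqueness of the stationary solution, together
with the convergence.
\end{enumerate}
No invariant measure for a frozen input, no Lipschitz estimate for such
measures, no stationary fixed point and no enlarged semigroup is needed.

The general tools are known, although we prove what we use. Reading a
minoration off one term of an iterated Duhamel formula is a standard device,
see \cite{CCEY}, and time-inhomogeneous Doeblin conditions are developed in
\cite{BCG}. The equivalent norm in Proposition~\ref{prop:forget} is that of
Hairer and Mattingly \cite{HM}, used analytically as in \cite{CM}. The
treatment of the delay by scalar Volterra inequalities follows \cite{CCT},
where the equilibrium and the linear spectral gap are known beforehand.
Monmarch\'e \cite{Mon} compares nonlinear jump processes built on a Poisson
clock, and obtains an equilibrium and a threshold independent of the data. His
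main theorems concern rates that depend on the current law, and they take the
Doeblin condition as a hypothesis.

\subsection{Plan of the paper}

\textbf{Section~\ref{sec:wp}} solves the equation by a series.
\textbf{Section~\ref{sec:lin}} shows that, under any input, the initial datum
is forgotten exponentially fast. \textbf{Section~\ref{sec:nl}} compares two
solutions and proves Theorem~\ref{thm:main}.

\section{Well-posedness}\label{sec:wp}

Fix an input $x$. Writing ${}_*$ for the pushforward, define
\[
U_t\mu=e^{-Ft}(\Phi_t)_*\mu,\qquad K_t\mu=(F-f_t)\mu+J_*(f_t\mu),
\]
and, for $0\le s\le t$,
\begin{equation}\label{eq:series}
P_{s,t}=U_{t-s}+\sum_{n\ge1}\int_{s<t_1<\dots<t_n<t}
U_{t-t_n}K_{t_n}\cdots U_{t_2-t_1}K_{t_1}U_{t_1-s}\,dt_1\cdots dt_n .
\end{equation}
Integrals of measures are taken against bounded Borel functions. The operators
$U_t$ and $K_t$ are positive and multiply the total mass by $e^{-Ft}$ and $F$
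respectively. So the $n$-th term multiplies it by
$e^{-F(t-s)}F^n(t-s)^n/n!$, and $P_{s,t}$ is a Markov operator. It describes a
neuron equipped with a Poisson clock of rate $F$, each ring $t_i$ of which is
a spike with probability $f_{t_i}/F$. We set $M:=F\gamma_0/\lambda$.

\begin{lemma}[Evolution under a given input]\label{lem:lin}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $(e_r)$ be a measurable, locally bounded family of measures. The
only measurable, locally bounded solution of
\begin{equation}\label{eq:mild}
\mu_t=U_{t-s}\mu+\int_s^tU_{t-r}(K_r\mu_r+e_r)\,dr,\qquad t\ge s,
\end{equation}
is $\mu_t=P_{s,t}\mu+\int_s^tP_{r,t}e_r\,dr$. Moreover
$P_{s,t}=P_{r,t}P_{s,r}$ for $s\le r\le t$.
\item For every measure $\mu$,
\begin{equation}\label{eq:moment}
\norm{mP_{s,t}\mu}\le e^{-\lambda(t-s)}\norm{m\mu}
 +(1-e^{-\lambda(t-s)})M\norm{\mu}.
\end{equation}
\item For $u_0\in L^1_+$, the function $\rho_t=P_{0,t}u_0$ is the only element
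of $\C(\R_+,L^1_+)$ that satisfies \eqref{eq:weak}.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The formula solves \eqref{eq:mild} because
$P_{s,t}=U_{t-s}+\int_s^tU_{t-r}K_rP_{s,r}\,dr$, and Gr\"onwall's lemma gives
uniqueness. The last identity holds since both sides, applied to $\mu$, solve
\eqref{eq:mild} from time $r$, with $e=0$ and datum $P_{s,r}\mu$.

$(ii)$ A spike increases the memory by at most $\gamma_0$, since
$\gamma(m)\le m+\gamma_0$. Given the rings $t_i$, a neuron that starts with
memory $m$ therefore ends with memory at most
$e^{-\lambda(t-s)}m+\gamma_0\sum_ie^{-\lambda(t-t_i)}$. The mean of the sum is
$F\int_s^te^{-\lambda(t-r)}dr$. Integrate over the starting point with respect
to $|\mu|$.

$(iii)$ Each term of $P_{0,t}u_0$ is a density, by induction. Indeed, $U_t$
preserves densities. If the $\mu_r$ are densities, then
$U_{t-r}J_*(f_r\mu_r)$ has a density on the line $\{a=t-r\}$, as $\gamma'>0$,
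so its integral in $r$ vanishes on null sets by Fubini's theorem. Next,
\eqref{eq:series} gives
$\norm{\rho_t-(\Phi_{t-s})_*\rho_s}\le2F(t-s)\norm{u_0}$. As $(\Phi_t)_*$ is a
strongly continuous group of isometries of $L^1(\R\times\R_+^*)$, $\rho$ is
continuous.

With $\mathcal D=\partial_t+b\cdot\nabla-F$, Eq.~\eqref{eq:weak} reads
\[
\langle u_0,\varphi_0\rangle+\int_0^\infty\big(\langle\rho_t,\mathcal D\varphi_t\rangle
+\langle K_t\rho_t,\varphi_t\rangle\big)\,dt=0 .
\]
This follows from \eqref{eq:mild}, with $s=0$ and $e=0$, because
$\int_r^\infty\langle U_{t-r}\mu,\mathcal D\varphi_t\rangle\,dt
=-\langle\mu,\varphi_r\rangle$. Conversely, let $\rho\in\C(\R_+,L^1_+)$
satisfy \eqref{eq:weak}, and fix $t>0$ and $\psi\in\C_c^\infty(E)$. The
function $(r,z)\mapsto e^{-F(t-r)}\psi(\Phi_{t-r}z)$ is annihilated by
$\mathcal D$. Multiply it by smooth cut-offs in $r$ that increase to
$\mathbf 1_{[0,t[}$ and use the products as test functions. In the limit we
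get \eqref{eq:mild}, so $\rho_t=P_{0,t}u_0$ by $(i)$.
\end{proof}

Now take two inputs $x,x'$ and two probability densities $\rho_0,\rho'_0$. Let
$\rho,\rho'$ be their evolutions; a prime will always refer to the second one.
Put $X(t)=|x_t-x'_t|$. Subtracting the two equations \eqref{eq:mild} and using
Lemma~\ref{lem:lin}~$(i)$, we obtain
\begin{equation}\label{eq:duhamel}
\rho_t-\rho'_t=P_{0,t}(\rho_0-\rho'_0)+\int_0^tP_{s,t}e_s\,ds,
\qquad e_s=(J_*-\mathrm{Id})\big((f_s-f'_s)\rho'_s\big).
\end{equation}
The measure $e_s$ has total mass zero. For $w=1$ and for $w=1+m$ we have
$w\circ J\le(1+\gamma_0)w$, so Assumption~\ref{as:f} gives
\begin{equation}\label{eq:errors}
\norm{e_s}_w\le(2+\gamma_0)L|\varepsilon|\,\norm{\rho'_s}_w\,X(s),\qquad
\norm{f_s\rho_s-f'_s\rho'_s}\le F\norm{\rho_s-\rho'_s}+L|\varepsilon|X(s).
\end{equation}

\begin{proposition}[Well-posedness]\label{prop:wp}
For every $\varepsilon$ and every probability density $u_0$,
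Eq.~\eqref{eq:PDE} has exactly one solution.
\end{proposition}

\begin{proof}
For an input $x$, let $\Psi x$ be the right-hand side of \eqref{eq:x} with
$\rho_s=P_{0,s}u_0$. It is a continuous function, and by
Lemma~\ref{lem:lin}~$(iii)$ the solutions correspond to the fixed points of
$\Psi$. By \eqref{eq:duhamel} and \eqref{eq:errors} with $w=1$, we have
$|\Psi x-\Psi x'|(t)\le C_\tau\int_0^tX(s)\,ds$ for $t\le\tau$. Hence, for
each $\tau$, an iterate of $\Psi$ is a contraction of $\C([0,\tau])$.
\end{proof}

\section{Exponential stability under a prescribed input}\label{sec:lin}

The constants of this section depend neither on the input nor on
$\varepsilon$, since we use only the bounds
$\sigma\mathbf 1_{a\ge\Delta}\le f\le F$.

\begin{lemma}[Two spikes]\label{lem:two}
For each $R>0$ there are a time $T$ with $e^{-\lambda T}\le1/4$ and a nonzero
measure $\nu\ge0$ such that, for every input and every $s\ge0$,
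\[
P_{s,s+T}\,\delta_{(a_0,m_0)}\ge\nu\qquad\text{whenever }m_0\le R .
\]
\end{lemma}

\begin{proof}
Put $q=\gamma_0e^{-\lambda\Delta}$ and $\ell=\Delta+\lambda^{-1}\log4$. Choose
$T\ge1+\ell+\Delta$ so large that $e^{-\lambda(T-1-\ell)}R\le\gamma_0$.

In \eqref{eq:series}, keep only the term $n=2$, and in it only the paths on
which both rings are spikes, at times
\[
t_2=s+T-a,\qquad t_1=t_2-\theta,\qquad a\in[0,1],\quad\theta\in[\Delta,\ell].
\]
At both spikes the age is at least $\Delta$, so the rate is at least $\sigma$.
The values of the memory just before the first and the second spike are
\[
v=e^{-\lambda(T-a-\theta)}m_0\le\gamma_0,\qquad Y(\theta)=e^{-\lambda\theta}\gamma(v),
\]
and the final state is $(a,e^{-\lambda a}\gamma(Y(\theta)))$. Since
$\gamma_0\le\gamma(v)\le2\gamma_0$ and $\partial_\theta v=\lambda v$, we have,
for fixed $a$,
\[
Y(\Delta)\ge q,\qquad Y(\ell)\le\frac q2,\qquad
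-Y'(\theta)=\lambda e^{-\lambda\theta}\big(\gamma(v)-v\gamma'(v)\big)\le2\lambda q .
\]
For every bounded continuous $\psi\ge0$, the substitution $y=Y(\theta)$ thus
gives
\begin{align*}
\langle P_{s,s+T}\delta_{(a_0,m_0)},\psi\rangle
&\ge\sigma^2e^{-FT}\int_0^1\!\int_\Delta^\ell
   \psi\big(a,e^{-\lambda a}\gamma(Y(\theta))\big)\,d\theta\,da\\
&\ge\frac{\sigma^2e^{-FT}}{2\lambda q}\int_0^1\!\int_{q/2}^{q}
   \psi\big(a,e^{-\lambda a}\gamma(y)\big)\,dy\,da=:\langle\nu,\psi\rangle .
\qedhere
\end{align*}
\end{proof}

From now on, $w$ is as in Theorem~\ref{thm:main}.

\begin{proposition}[Decay of measures of mass zero]\label{prop:forget}
There are $A\ge1$ and $\kappa>0$ such that, for every input and every measure
$g$ with $g(E)=0$ and $\norm{g}_w<\infty$,
\begin{equation}\label{eq:forget}
\norm{P_{s,t}g}_w\le Ae^{-\kappa(t-s)}\norm{g}_w,\qquad 0\le s\le t.
\end{equation}
\end{proposition}

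\begin{proof}
By \eqref{eq:moment}, $\norm{P_{s,t}g}_w\le(1+M)\norm{g}_w$. Since $P_{s,t}$
preserves the total mass, it suffices to contract a norm equivalent to
$\norm{\cdot}_w$, by a fixed factor, over every interval of some fixed length.

\textbf{The weight $w=1+m$.} Apply Lemma~\ref{lem:two} with $R=16M$, and write
$P=P_{s,s+T}$, $\alpha=\nu(E)\in\,]0,1]$ and $\beta=\alpha/(2M)$. The norm
$\norm{P\delta_z-\nu}$ equals $1-\alpha$ if $m\le R$ and never exceeds
$1+\alpha$, so it is at most $1-\alpha+2\alpha m/R$. As $g(E)=0$, we have
$Pg=\int(P\delta_z-\nu)\,g(dz)$. Using \eqref{eq:moment} for the second
inequality, we get
\[
\norm{Pg}\le(1-\alpha)\norm{g}+\frac\beta4\norm{mg},\qquad
\beta\norm{mPg}\le\frac\alpha2\norm{g}+\frac\beta4\norm{mg}.
\]
Adding these shows that $P$ contracts $\norm{g}+\beta\norm{mg}$ by the factor
$1-\alpha/2$.

\textbf{The weight $w=1$, when $\gamma\le G$.} Let $T_0=\Delta+1$ and
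$p=\sigma e^{-FT_0}$. The term $n=1$ of \eqref{eq:series}, with a spike in
$[s+\Delta,s+T_0]$, shows that $P_{s,s+T_0}\delta_z$ gives mass at least $p$
to $\{m\le G\}$, for every $z$. By Lemma~\ref{lem:two} with $R=G$, the
operator $P=P_{s,s+T_0+T}$ then satisfies $P\delta_z\ge p\nu$ for every $z$.
Writing $Pg=\int(P\delta_z-p\nu)\,g(dz)$ gives
$\norm{Pg}\le(1-p\,\nu(E))\norm{g}$.
\end{proof}

\section{Exponential stability for weak connectivity}\label{sec:nl}

Because of the delay, a time shift of a solution does not satisfy
\eqref{eq:x}, but the defect decays exponentially. Let $B=FC_h/\h$. We call
$(\rho,x)$ \emph{admissible} if $\rho_0$ is a probability density with
$\norm{\rho_0}_w<\infty$, if $\rho_t=P_{0,t}\rho_0$ for the input $x$, and if
\begin{equation}\label{eq:adm}
\Big|x_t-\int_0^t\langle f_s\rho_s,h_{t-s}\rangle\,ds\Big|\le Be^{-\h t},
\qquad\forall t\ge0.
\end{equation}
By Lemma~\ref{lem:lin}, the solutions in Theorem~\ref{thm:main}~$(ii)$ are
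admissible, and so are their shifts $(\rho_{\tau+\cdot},x_{\tau+\cdot})$ and
the stationary solutions with $\norm{\rho_\infty}_w<\infty$. Indeed, the
left-hand side of \eqref{eq:adm} vanishes in the first case, and is at most
$FC_h\int_t^\infty e^{-\h s}ds$ in the other two.

\begin{proposition}[Comparison of two solutions]\label{prop:compare}
There are $\varepsilon^*,c,C_0>0$ with the following property. If
$|\varepsilon|<\varepsilon^*$, if $(\rho,x)$ and $(\rho',x')$ are admissible,
and if $\sup_t\norm{\rho'_t}_w\le1+M$, then
\begin{equation}\label{eq:compare}
\norm{\rho_t-\rho'_t}_w+|x_t-x'_t|\le C_0e^{-ct}\norm{\rho_0}_w,
\qquad\forall t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $D(t)=\norm{\rho_t-\rho'_t}_w$, $X(t)=|x_t-x'_t|$ and
$C_1=A(2+\gamma_0)L(1+M)$. Apply \eqref{eq:forget} to each term of
\eqref{eq:duhamel}, and apply \eqref{eq:adm} to both pairs. With
\eqref{eq:errors}, this gives
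\begin{align*}
D(t)&\le Ae^{-\kappa t}D(0)+|\varepsilon|C_1\int_0^te^{-\kappa(t-s)}X(s)\,ds,\\
X(t)&\le2Be^{-\h t}+C_h\int_0^te^{-\h(t-s)}\big(FD(s)+L|\varepsilon|X(s)\big)\,ds .
\end{align*}
Take $c=\frac12\min(\kappa,\h)$ and fix $\tau>0$. Let $D^*$ and $X^*$ be the
suprema of $e^{ct}D(t)$ and $e^{ct}X(t)$ over $[0,\tau]$. The second is finite
because $X$ is continuous. Since $\kappa-c\ge c$ and $\h-c\ge c$,
\[
D^*\le AD(0)+\frac{|\varepsilon|C_1}{c}X^*,\qquad
X^*\le2B+\frac{C_h}{c}\big(FD^*+L|\varepsilon|X^*\big).
\]
Define $\varepsilon^*$ by
$\varepsilon^*\,\frac{C_h}{c}\big(\frac{FC_1}{c}+L\big)=\frac12$. For
$|\varepsilon|<\varepsilon^*$, inserting the first inequality into the second
yields $X^*\le4B+2C_hFAD(0)/c$. Hence $D^*+X^*$ is at most a constant times
$1+D(0)$, uniformly in $\tau$ and $\varepsilon$. Finally,
$1+D(0)\le(3+M)\norm{\rho_0}_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
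Let $|\varepsilon|<\varepsilon^*$.

\textbf{Step 1: existence of a stationary solution.} Let $(\rho',x')$ be the
solution starting from some probability density with $\norm{m\rho'_0}\le M$.
By \eqref{eq:moment}, $\norm{\rho'_t}_w\le1+M$ for all $t$. Comparing this
solution with its shift by $\tau\ge0$ in \eqref{eq:compare}, we get
\[
\norm{\rho'_{t+\tau}-\rho'_t}_w+|x'_{t+\tau}-x'_t|\le C_0(1+M)e^{-ct}.
\]
By the Cauchy criterion, $(\rho'_t,x'_t)$ converges in $L^1(w)\times\R$ to a
limit $(\rho_\infty,x_\infty)$, where $\rho_\infty$ is a probability density
with $\norm{\rho_\infty}_w\le1+M$. Also $f'_t\rho'_t\to f_\infty\rho_\infty$
in $L^1$. The shift by $\tau$ satisfies \eqref{eq:weak} with datum
$\rho'_\tau$, and
$x'_\tau=\int_0^\tau\langle f'_{\tau-s}\rho'_{\tau-s},h_s\rangle\,ds$. Letting
$\tau\to\infty$ in both identities, by dominated convergence, shows that
$(\rho_\infty,x_\infty)$ is a stationary solution.

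\textbf{Step 2: convergence and uniqueness.} Apply \eqref{eq:compare} again,
with $(\rho_\infty,x_\infty)$ as the second pair. If the first pair is the
solution starting from $u_0$, we obtain \eqref{eq:main}, because
$\norm{u_0}_w\le(1+M)(\norm{u_0-\rho_\infty}_w+1)$. If the first pair is a
stationary solution, letting $t\to\infty$ shows that it equals
$(\rho_\infty,x_\infty)$.
\end{proof}

\begin{remark}
The definition of a stationary solution in \cite{FS} also asks that
$a\mapsto\rho_\infty(a,\cdot)$ be bounded and continuous in $L^1(\R_+^*)$.
This is automatic. Write $J_*(f_\infty\rho_\infty)=\delta_0\otimes j(m)\,dm$,
with $j\in L^1_+(\R_+^*)$. In the variables $(a,e^{\lambda a}m)$, the
stationary equation is a linear differential equation in $a$, whose solution
is
\[
\rho_\infty(a,m)=j(e^{\lambda a}m)\exp\Big(\lambda a-\int_0^a
f_\infty(s,e^{\lambda(a-s)}m)\,ds\Big).
\]
This function has the required regularity. So $(\rho_\infty,x_\infty)$ is the
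stationary solution that appears in \cite[Theorem~3]{FS}.
\end{remark}

\end{document}
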